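\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,hyperref}
\setlist{itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\ALG}{ALG}
\newcommand{\E}{\mathbb{E}}
\title{Online Edge-Weighted Matching Beyond $0.55$: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that edge-weighted online bipartite
matching with free disposal has a $0.5562$-competitive randomized algorithm
running in expected polynomial time. This recovers the $0.556195$ theorem of
Farhadi and Hajiaghayi without their computer-assisted certificate. It also
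avoids the theory of negative association, on which both their proof and the
concurrent proof of Huang, Patton, Yang, and Zhao rely.

Each offline vertex keeps one uniform random number, which an arrival may
shrink or redraw. A single observation about running averages gives both the
negative dependence between arrivals and the monotonicity of the dual
variables. A log-convexity argument handles fractional shares of every size at
once. The only numerical step is to bound a series using twelve of its terms.
\end{abstract}

\section{Introduction}

In online bipartite matching, one side of a graph is known at the outset, and
the vertices of the other side must be assigned as they appear. The optimal
competitive ratio is $1-1/e$ when the graph is unweighted~\cite{KVV90} or has
weights on its offline vertices~\cite{AGKM11}. For general edge weights one
assumes free disposal~\cite{FKMMP09}, so that an offline vertex may give up an
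edge for a heavier one. The greedy algorithm then achieves $1/2$.

Fahrbach, Huang, Tao, and Zadimoghaddam~\cite{FHTZ22} were the first to do
better, by means of online correlated selection. Their ratio $0.5086$ was
raised to $0.519$ by Gao et al.~\cite{GHHNYZ21} and to $0.5368$ by Blanc and
Charikar~\cite{BC21}. In November 2026, Farhadi and Hajiaghayi~\cite{FH26}
reached $0.556195$, and Huang, Patton, Yang, and Zhao~\cite{HPYZ26}
concurrently reached $0.556297$.

The last two results follow a common plan. A deterministic primal--dual rule
divides each arrival into fractional shares. The offline vertices then compete
for the arrival with random bids, and the successive bids of each vertex are
negatively dependent. This plan has two delicate steps: proving the negative
dependence, and passing from infinitesimal shares to shares of arbitrary size.
We give an elementary argument for each.

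\subsection{Our results}

A set $L$ of offline vertices is given. Arrival $j$ reveals a weight
$w_{ij}\ge0$ for each $i\in L$, with weight zero for a missing edge, and is
then assigned to at most one offline vertex. The value $\ALG$ is the sum, over
offline vertices, of the largest weight assigned to each. We compare it with
the maximum weight $\OPT$ of a matching. The input does not depend on the
random choices of the algorithm.

\begin{theorem}\label{thm:main}
There is a randomized online algorithm such that, for every finite graph and
every fixed arrival order,
\[
             \E[\ALG]\ge0.5562\,\OPT\ge0.556195\,\OPT.
\]
It uses a fixed finite table of rational numbers and, on rational weights, runs
in expected polynomial time using unbiased random bits.
\end{theorem}

The proof uses only calculus and elementary probability. Its new parts are a
bidding rule with at most one reset per arrival, the running-average invariant
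of Lemma~\ref{lem:average}, and the analytic feasibility proof of
Lemma~\ref{lem:win}. We claim no improvement in the ratio. The table consists
of absolute constants; we prove that it exists but do not list it.

\subsection{Related work}

\paragraph{The two earlier proofs.}
Farhadi and Hajiaghayi~\cite{FH26} sample $1000$ candidates per arrival and
advance a vertex's process once for each time it is sampled. They obtain
negative association from Reimer's inequality~\cite{Reimer00}, and they verify
the feasibility of their tournament by $30{,}105$ interval-arithmetic
comparisons.\footnote{The arXiv record of~\cite{FH26} is also listed under a
title announcing the ratio $0.6$. We have had access only to the version
proving $0.556195$, and make no claim about any other.}
Huang et al.~\cite{HPYZ26} run a Poisson process at each vertex and convert the
age of its first point in an interval directly into an exponential clock. They
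prove negative association by discretizing the process, applying Reimer's
inequality, and passing to the limit. They then invoke the submodular dominance
theorem of Qiu and Singla~\cite{QS22}. Our Section~\ref{sec:selection} replaces
this chain of results by a direct induction.

\paragraph{Ideas taken from earlier work.}
Bidding according to the time since a random reset is due to Blanc and
Charikar~\cite{BC21}, and our state is that time in exponential coordinates.
The race between bids also appears in~\cite{BC21,HPYZ26}. Accounting by weight
thresholds comes from~\cite{DHKMY16,FHTZ22}. Tracking the state jointly with
failure at each threshold is the idea of~\cite{FH26,HPYZ26}, and
Section~\ref{sec:dual} follows the argument of~\cite{FH26}. Our potential is a
continuous counterpart of the one in~\cite{FH26}. Both papers use the reset
rate $9/2$, and our limiting constant agrees numerically with that
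of~\cite{HPYZ26}.

Lemma~\ref{lem:calibration} is a finite form of the coupling theorem of
M\"uller and R\"uschendorf~\cite{MR01}, which plays the same role
in~\cite{BC21,FH26}. We prove it by the classical transfer
argument~\cite{HLP52}. Deducing an integral comparison from a single crossing
is also classical~\cite{KN63}.

\section{Overview of the Proof}

\paragraph{The bids.}
An arrival is divided into shares $x_i$ that sum to one. Each vertex with a
positive share submits a uniform bid $B_i$, and the largest $B_i^{1/x_i}$ wins.
A vertex has a state $U\in[0,1]$, which is small when it has waited long. It
either bids low and shrinks $U$, or it resets. On a reset it bids high, the
more so the smaller $U$ is, and redraws $U$ near $1$.

\paragraph{One invariant, used twice.}
Weight the history of a vertex by a product of increasing functions of its
bids. As a function of the current state, this weight has a nondecreasing
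running average, which gives negative dependence. If we weight the history by
the chance of having lost, the running average is nonincreasing. This shows
that the dual variables never decrease.

\paragraph{Shares of arbitrary size.}
The potential is the exact solution for infinitesimal shares. In~\cite{FH26}, a
vertex with a large share must win as often as it would in many small steps,
which is feasible only by a narrow margin. We require only what the dual
inequality needs. With reset probability $1-(1-x)^{9/2}$, the required win
probability is a log-convex function of $U$, whereas the race offers a
log-concave one. It then suffices to compare their values at zero and their
integrals.

\section{Correlated Bids and Weight Thresholds}\label{sec:selection}

Throughout, $\int f$ means $\int_0^1f(u)\,du$, and $0^0=1$.

\subsection{The bidding rule}

Fix integers $m$ and $N$. Each arrival is divided into $m$ units, and a vertex
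receiving $n$ of them has \emph{share} $x=n/m$. The division will be a
deterministic function of the input seen so far.

Cut $[0,1]$ into $N$ equal \emph{cells}. Call an $N\times N$ doubly stochastic
matrix $K$ \emph{ordered} if $\sum_{t\le t_0}K_{st}$ is nonincreasing in $s$
for every $t_0$. For each $n\in\{1,\ldots,m\}$ we fix a \emph{rule}, consisting
of a number $q\in(0,1)$ and an ordered matrix $K$. Put $r=1-q$.

The vertices start with independent uniform states and use independent
randomness. A vertex with no share does nothing. A vertex with state $U$ and
$n\ge1$ units applies rule $n$:
\begin{itemize}
\item With probability $q$, it bids a fresh uniform $B\in[0,q]$, and its state
  becomes $qU$.
\item With probability $r$, it \emph{resets}. If $U$ is in cell $s$, it picks
  cell $t$ with probability $K_{st}$, draws $V$ uniformly from that cell, and
  bids $B=1-rV$. Its state becomes a fresh uniform point of $[q,1]$.
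\end{itemize}
By induction, every state and every bid is uniform on $[0,1]$. The vertex with
the largest $B^{1/x}$ wins the arrival. Against independent uniform opponents,
a bid $B$ therefore wins with probability $B^{1/x-1}$.

Let $a_0$ and $a(u)$ be the conditional win probabilities
\begin{equation}\label{eq:win}
 \E[B^{1/x-1}\mid\text{no reset}]=xq^{1/x-1}
 \qquad\text{and}\qquad
 \E[B^{1/x-1}\mid\text{reset},\,U=u],
\end{equation}
each rounded down to a multiple of $1/N$. Reset bids exceed all other bids, so
$a\ge a_0$.

\subsection{Running averages}

Suppose a nonnegative weight is attached to the history of a vertex, and let
$\nu(u)$ be its conditional mean given that the state is $u$. At the next
arrival, multiply the weight by a nonnegative function of the state, the reset
indicator, and the bid. Let this factor have conditional mean $g_0$ without a
reset, and $g(u)$ with a reset from state $u$. Then $\nu$ is replaced by
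\begin{equation}\label{eq:update}
 \nu'(u)=\begin{cases}
   g_0\,\nu(u/q),&u\le q,\\
   \int\nu g,&u>q.
 \end{cases}
\end{equation}
Write $\bar\nu(u)=\frac1u\int_0^u\nu$ for the running average of $\nu$.

\begin{lemma}\label{lem:average}
If $\bar\nu$ is nondecreasing and $g\ge g_0$, then $\bar\nu'$ is nondecreasing.
If $\bar\nu$ is nonincreasing and $g\le g_0$, then $\bar\nu'$ is nonincreasing.
Here $\bar\nu'$ denotes the running average of $\nu'$.
\end{lemma}

\begin{proof}
On $(0,q]$ we have $\bar\nu'(u)=g_0\bar\nu(u/q)$, which ends at the value
$g_0\int\nu$. On $[q,1]$, the average moves monotonically from that value
toward $\int\nu g$.
\end{proof}

We will also use the following consequence of integration by parts. If
$\bar\nu_1\le\bar\nu_2$ with equality at $u=1$, then
\begin{equation}\label{eq:parts}
 \textstyle\int\nu_1f\le\int\nu_2f
 \qquad\text{for every bounded nonincreasing }f.
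\end{equation}

\subsection{The probability of missing a threshold}

For each vertex $i$ and threshold $w>0$, define a function
$\nu_{i,w}:[0,1]\to[0,1]$, initially equal to $1$. When $i$ has a positive
share of arrival $j$, apply~\eqref{eq:update} with
\begin{equation}\label{eq:factors}
 (g_0,g)=\begin{cases}
   (1-a_0,\,1-a),&w\le w_{ij},\\
   (1,\,1),&w>w_{ij}.
 \end{cases}
\end{equation}

\begin{lemma}\label{lem:miss}
The probability that $i$ has won no arrival of weight at least $w$ is at most
$\int\nu_{i,w}$.
\end{lemma}

\begin{proof}
We first show that the bids $B_j$ of any one vertex satisfy
\begin{equation}\label{eq:negative}
 \E\prod_jf_j(B_j)\le\prod_j\E f_j(B_j)
\end{equation}
for all bounded, nonnegative, nondecreasing $f_j$. Use the partial product as
the weight in~\eqref{eq:update}. Every factor has $g\ge g_0$, because reset
bids are higher, and $g$ is nonincreasing, because $K$ is ordered. By
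Lemma~\ref{lem:average}, $\bar\nu$ stays nondecreasing. Comparing $\nu$ with
the constant $\int\nu$ in~\eqref{eq:parts} gives $\int\nu g\le\int\nu\int g$.
Hence
\[
 \textstyle\int\nu'=qg_0\int\nu+r\int\nu g
     \le\bigl(qg_0+r\int g\bigr)\int\nu=\E f_j(B_j)\int\nu,
\]
and~\eqref{eq:negative} follows by induction.

Let $J$ be the set of arrivals with $w_{ij}\ge w$ in which $i$ has a positive
share $x_{ij}$. Condition on all bids except those of one opponent. The
indicator that $i$ loses arrival $j$ is nondecreasing in that opponent's bid on
$j$. By~\eqref{eq:negative}, replacing the opponent's bids by independent
uniform ones cannot decrease the probability that $i$ loses all of $J$. After
doing this for each opponent in turn, that probability is
$\E\prod_{j\in J}(1-B_{ij}^{1/x_{ij}-1})$. Given the states and resets of $i$,
its bids are independent. By~\eqref{eq:win}, each factor then has conditional
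mean at most $1-a_0$ without a reset, and at most $1-a(U)$ with one. The
expected product of these bounds is $\int\nu_{i,w}$.
\end{proof}

\section{The Algorithm}\label{sec:algorithm}

Besides the rules, fix a nonincreasing \emph{potential} $h:[0,1]\to[0,1]$, and
put $\Gamma=\int h$. The \emph{credit} of vertex $i$ at threshold $w$ and its
total credit are
\[
 \alpha_{i,w}=\int(1-\nu_{i,w})h,
 \qquad \alpha_i=\int_0^\infty\alpha_{i,w}\,dw.
\]
Above the largest weight revealed at $i$ we have $\nu_{i,w}=1$, so $\alpha_i$
is finite. Add to $L$ a vertex all of whose edges have weight zero. Its credit
is always zero, and assigning an arrival to it means discarding that arrival.

On arrival $j$, the algorithm takes three steps.
\begin{enumerate}
\item For each $i\in L$ and $0\le n\le m$, compute the total credit
  $\alpha_i[n]$ that $i$ would have after receiving $n$ units. Define the
  \emph{deficit} $d_i(n)=\Gamma w_{ij}-\alpha_i[n]$.
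\item Choose nonnegative integers $n_i$ with sum $m$ that maximize
  $\sum_i\sum_{t=0}^{n_i-1}d_i(t)$, breaking ties in a fixed way. Update the
  functions $\nu_{i,w}$ accordingly.
\item Let each vertex with $n_i\ge1$ bid by rule $n_i$, and assign $j$ to the
  winner.
\end{enumerate}
The first two steps use no randomness, so Lemma~\ref{lem:miss} applies.

\section{A Primal--Dual Analysis}\label{sec:dual}

For $q\in[0,1]$, define
\[
 (S_qf)(u)=qf(qu)+\int_q^1f.
\]
This operator is positive, fixes constants, and preserves integrals. For rule
$n$, let $P_n=S_q$ and
\begin{equation}\label{eq:T}
 (T_nf)(u)=q(1-a_0)f(qu)+(1-a(u))\int_q^1f.
\end{equation}
Let $P_0$ and $T_0$ be the identity. In the two cases of~\eqref{eq:factors}, we
have $\int\nu'f=\int\nu\,T_nf$ and $\int\nu'f=\int\nu\,P_nf$, respectively.

\begin{proposition}\label{prop:dual}
Suppose that, for all $1\le n\le m$ and $n'\in\{n-1,n\}$, pointwise on $[0,1]$,
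\begin{equation}\label{eq:conditions}
 T_n(1-h)+\tfrac nm\,T_{n'}h\le1-h,
 \qquad
 P_nh-\tfrac nm\,P_{n'}h\le h.
\end{equation}
Then $\E[\ALG]\ge\Gamma\,\OPT$.
\end{proposition}

\begin{proof}
Put $\mathcal P_i=\int_0^\infty(1-\int\nu_{i,w})\,dw$. By Lemma~\ref{lem:miss},
$\E[\ALG]\ge\sum_i\mathcal P_i$. On arrival $j$, set $\beta_j=\max_id_i(n_i)$.
The zero-weight vertex makes $\beta_j\ge0$.

\paragraph{Feasibility.}
Consider $\nu=\nu_{i,w}$. Since $a\ge a_0$, Lemma~\ref{lem:average} shows that
$\bar\nu$ is always nonincreasing. An update with $w>w_{ij}$ preserves
$\int\nu$ and gives $\bar\nu'(u)=\bar\nu(\min\{u/q,1\})\le\bar\nu(u)$. Thus
$\int\nu'h\le\int\nu h$ by~\eqref{eq:parts}. An update with $w\le w_{ij}$ gives
a pointwise smaller $\nu'$, so the same inequality holds. Credits therefore
never decrease. The inequality $\alpha_i+\beta_j\ge\Gamma w_{ij}$ holds just
after arrival $j$, and hence at the end. Summing it over an optimal matching
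yields $\sum_i\alpha_i+\sum_j\beta_j\ge\Gamma\,\OPT$.

\paragraph{The budget of one vertex.}
Let $i$ receive $n\ge1$ units, put $x=n/m$, and let $n'\in\{n-1,n\}$. Write
$\nu$ for $\nu_{i,w}$ before the arrival, and $\alpha_{i,w}[n']$ for the credit
at $w$ that $n'$ units would produce. By~\eqref{eq:conditions} and
$0\le\nu\le1$, threshold $w$ contributes to $\Delta\mathcal P_i-\Delta\alpha_i$
the amount
\begin{align*}
 \textstyle\int\nu\,\bigl(1-h-T_n(1-h)\bigr)
   &\ge\textstyle x\int\nu\,T_{n'}h=x\bigl(\Gamma-\alpha_{i,w}[n']\bigr)
   &&\text{if }w\le w_{ij},\\
 \textstyle\int(1-\nu)(h-P_nh)
   &\ge\textstyle-x\int(1-\nu)P_{n'}h=-x\,\alpha_{i,w}[n']
   &&\text{if }w>w_{ij}.
\end{align*}
Integrating over $w$ gives $\Delta\mathcal P_i-\Delta\alpha_i\ge x\,d_i(n')$.

\paragraph{The budget of one arrival.}
Choose $i^*$ with $d_{i^*}(n_{i^*})=\beta_j$. If $i\ne i^*$ and $n_i\ge1$, then
moving one unit from $i$ to $i^*$ cannot increase the objective in Step~2, so
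$d_i(n_i-1)\ge\beta_j$. Thus every vertex satisfies
$\Delta\mathcal P_i-\Delta\alpha_i\ge(n_i/m)\beta_j$. Summing over vertices and
arrivals gives $\sum_i\mathcal P_i\ge\sum_i\alpha_i+\sum_j\beta_j$.
\end{proof}

\section{The Potential and the Win Map}\label{sec:win}

We now construct a real-valued potential and win probabilities for every share
$x\in[0,1]$. Section~\ref{sec:parameters} turns them into finite rules.

\subsection{The potential}

Put $\lambda=9/2$, $b=e^{-\lambda}$, and $c=(1+b)/\lambda$. Define
\begin{equation}\label{eq:h}
\begin{gathered}
 F(u)=\int_0^1s^ce^{-\lambda us}\,ds,\qquad
 \frac1\ell=1+b+(1+b+\lambda)F(1),\\
 h(u)=\frac{b+\lambda(1-\ell)}{1+b+\lambda}+\ell F(u).
\end{gathered}
\end{equation}
Then $h$ is decreasing, $h(0)=(b+\lambda)/(1+b+\lambda)<1$, and
$h(1)=1-\ell>0$. Lemma~\ref{lem:constant} below, which uses only the formulas
of this subsection, shows that $\ell>1/2$ and $b<1/90$.

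Integration by parts gives $(c+1)F+uF'=e^{-\lambda u}$. Consequently
\begin{equation}\label{eq:k}
 k:=h+\lambda\bigl(h+uh'-h(1)\bigr)=b(1-h)+\lambda\ell e^{-\lambda u}.
\end{equation}
Since $-h'\le\lambda\ell$, we have $k'\le\lambda\ell b-\lambda^2\ell b<0$, and
so $k\ge k(1)=(\lambda+1)b\ell$. Integrating~\eqref{eq:k} over $[0,1]$ gives
\begin{equation}\label{eq:gamma}
 \Gamma^*:=\int h=\frac{b+(1-b)\ell}{1+b}.
\end{equation}
Direct differentiation shows that $q\,\partial_qS_qh=S_q(h+uh'-h(1))$. Hence
\begin{equation}\label{eq:derivative}
 \frac{d}{dz}\bigl(z\,S_{z^\lambda}h\bigr)=S_{z^\lambda}k\ge0
 \qquad(0<z\le1).
\end{equation}

\subsection{The required win probabilities}

For $x\in(0,1]$, put $y=1-x$, $q=y^\lambda$, and $r=1-q$. Define
\[
 D=1-\frac yr\int_q^1h,\qquad
 I(u)=\int_y^1\Bigl(\lambda z^\lambda e^{-\lambda z^\lambda u}
                 +e^{-\lambda z^\lambda}-b\Bigr)\,dz.
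\]
The integrand of $I$ is $S_{z^\lambda}$ applied to $\lambda e^{-\lambda u}$, so
$\int I=x(1-b)$. The win probabilities we ask for are
\[
 a_0=bx,\qquad a(u)=bx+\frac{\ell\,I(u)}{rD}.
\]
Let $\widetilde T_x$ be the operator~\eqref{eq:T} for these $q,a_0,a$. That is,
\begin{equation}\label{eq:Tx}
 \widetilde T_xf=(1-bx)S_qf-\frac{\ell I}{D}\cdot\frac1r\int_q^1f.
\end{equation}
If the rule took $V=U$, a reset from state $u$ would win with probability
$\psi(u)=(1-ru)^{1/x-1}$. The next lemma says that our request satisfies the
dual inequalities and is dominated by what the race offers.

\begin{lemma}\label{lem:win}
For every $x\in(0,1]$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\widetilde T_x(1-yh)\le1-h$ and $y\,S_qh\le h-bx$.
\item $a_0\le xq^{1/x-1}$, the function $a$ is nonincreasing with
  $a_0\le a\le1$, and $\int_0^ua\le\int_0^u\psi$ for all $u\in[0,1]$.
\end{enumerate}
\end{lemma}

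\begin{proof}
(i) Integrating~\eqref{eq:derivative} over $[y,1]$ gives
\begin{equation}\label{eq:identity}
 h-yS_qh=\int_y^1S_{z^\lambda}k\,dz
        =\ell I+b\int_y^1\bigl(1-S_{z^\lambda}h\bigr)\,dz.
\end{equation}
As $k\ge b$, this is at least $bx$, which is the second claim. For
$z\in[y,1]$, \eqref{eq:derivative} also gives
$S_{z^\lambda}h\ge zS_{z^\lambda}h\ge yS_qh$. Thus
$h-yS_qh\le\ell I+bx(1-yS_qh)$. This rearranges to the first claim,
because~\eqref{eq:Tx} gives $\widetilde T_x(1-yh)=(1-bx)(1-yS_qh)-\ell I$.

(ii) The inequalities $-y\ln y\le x\le-\ln y$ give
$q^{1/x}\le b\le q^{1/x-1}$. The upper bound on $b$ is the claim about $a_0$.
Since $h$ is decreasing, its average on $[q,1]$ is at most $(S_qh)(1)$.
Evaluating~\eqref{eq:identity} at $u=1$ therefore gives two bounds on $D$:
\begin{equation}\label{eq:D}
 D\ge\ell\bigl(1+I(1)\bigr),\qquad
 D\ge\ell+xk(1)=\ell\bigl(1+\tfrac{11}2bx\bigr).
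\end{equation}
In particular $D>0$, so $a$ is nonincreasing and at least $a_0$.

\emph{The integrals.} The second bound in~\eqref{eq:D} gives
$1-\ell/D\ge5bx$. Since $r\le\lambda x\le5(1-b)x$,
\[
 r\int a=x\Bigl(rb+(1-b)\frac\ell D\Bigr)
   \le x(1-b)\le x\bigl(1-q^{1/x}\bigr)=r\int\psi.
\]

\emph{The values at zero.} For $s\in[q,1]$ we have
$e^{-\lambda s}-b\le\lambda(1-s)e^{-\lambda s}$. Multiplying by $s$ and adding
$(1-s)(e^{-\lambda s}-b)$ to both sides gives
\[
 e^{-\lambda s}-b\le(1-s)\bigl(\lambda se^{-\lambda s}+e^{-\lambda s}-b\bigr).
\]
With $s=z^\lambda$ and $1-s\le r$, this shows that
$I(0)\le\int_y^1\lambda z^\lambda dz+rI(1)$. Moreover,
\[
 \int_y^1\lambda z^\lambda\,dz=\frac{\lambda(1-yq)}{\lambda+1}
    \le r\Bigl(1-\frac x{\lambda+1}\Bigr).
\]
Indeed, this inequality is equivalent to $\lambda xq\le yr$. For $y>0$, that is
Bernoulli's inequality $(1+x/y)^\lambda\ge1+\lambda x/y$, and for $y=0$ it is
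trivial. The first bound in~\eqref{eq:D} and $\ell/D\ge\ell>1/2$ now give
\[
 a(0)\le bx+\frac\ell D\Bigl(1+I(1)-\frac x{\lambda+1}\Bigr)
      \le1+bx-\frac x{11}\le1=\psi(0).
\]

\emph{One crossing.} The function $a$ is a positive mixture of exponentials and
constants, so it is log-convex by H\"older's inequality. The function $\psi$ is
log-concave. Hence the set where $\psi/a\ge1$ is an interval, and it contains
zero. It follows that $\int_0^u(\psi-a)$ first increases and then decreases. It
vanishes at $u=0$ and is nonnegative at $u=1$, so it is nonnegative throughout.
\end{proof}

\subsection{Realizing the win probabilities}

\begin{lemma}\label{lem:calibration}
Let $\mathbf p,\mathbf a\in\mathbb R^N$ be nonincreasing vectors with
$\sum_{t\le s}\mathbf p_t\ge\sum_{t\le s}\mathbf a_t$ for every $s$. Then
$K\mathbf p\ge\mathbf a$ for some ordered matrix $K$.
\end{lemma}

\begin{proof}
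Consider the ordered matrices $K$ for which the partial sums of
$\mathbf v=K\mathbf p$ dominate those of $\mathbf a$. They form a compact set
containing the identity. Choose one that minimizes $\|\mathbf v\|_2$, and
suppose $s$ is the first index with $\mathbf v_s<\mathbf a_s$. Then $s>1$, the
domination is strict at $s-1$, and
$\mathbf v_{s-1}\ge\mathbf a_{s-1}\ge\mathbf a_s>\mathbf v_s$. Move rows $s-1$
and $s$ of $K$ slightly toward their average. The matrix stays ordered, only
the $(s-1)$st partial sum changes, and $\|\mathbf v\|_2$ decreases. This is a
contradiction.
\end{proof}

\section{Setting the Parameters}\label{sec:parameters}

\subsection{The constant}

\begin{lemma}\label{lem:constant}
We have $b<1/90$, $\ell>0.55748$, and $\Gamma^*>0.55621$.
\end{lemma}

\begin{proof}
From $90<e^{9/2}<90.02$ we get $b<1/90$ and $c>0.22469$. Repeated integration
by parts in $F(1)$ turns~\eqref{eq:h} into
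\[
 \frac1\ell=1+b+\lambda b\sum_{n\ge0}t_n,
 \qquad t_0=1,\quad t_n=\frac{\lambda\,t_{n-1}}{n+1+c}.
\]
Rounding up at each step, $t_1,\ldots,t_{11}$ are at most
\[
 \begin{array}{llllll}
 2.0228,&2.8228,&3.0068,&2.5898,&1.8723,&1.1662,\\
 0.6381,&0.3113,&0.1371,&0.0550,&0.0203.
 \end{array}
\]
All later ratios $t_n/t_{n-1}$ are below $0.3403$, so
$\sum_{n\ge11}t_n<0.0308$ and $\sum_nt_n<15.653$. Thus $1/\ell<1+71.44/90$,
which gives $\ell>0.55748$. For $\ell>1/2$, the right side of~\eqref{eq:gamma}
increases with $\ell$ and decreases with $b$. Hence
$\Gamma^*>(1+89\cdot0.55748)/91>0.55621$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=10^{-5}$ and $h_\delta=(1-\delta)h$, so that
$\int h_\delta>0.5562$. Since $\widetilde T_x1\le1-bx$,
Lemma~\ref{lem:win}(i) gives, for $q=(1-x)^\lambda$,
\[
 \widetilde T_x(1-h_\delta)+x\widetilde T_xh_\delta\le1-h_\delta-\delta bx,
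 \qquad
 S_qh_\delta-xS_qh_\delta\le h_\delta-\delta bx.
\]
Let $\widetilde T_0$ be the identity. By~\eqref{eq:Tx} and $D\ge\ell$, the
functions $\widetilde T_xh_\delta$ and $S_qh_\delta$ depend continuously on
$x\in[0,1]$ in the uniform norm. Choose $m$ so that changing $x$ by $1/m$
changes each of them by at most $\delta b/2$. Then the potential $h_\delta$ and
the operators at $x=n/m$ satisfy~\eqref{eq:conditions} with slack at least
$\delta b/(2m)$.

It remains to approximate these finitely many operators by rules. Given
$\varepsilon>0$, choose $N\ge1/\varepsilon$ so that each of the $m$ functions
$a$ varies by at most $\varepsilon$ on a cell. For each $x=n/m$, apply
Lemma~\ref{lem:calibration} to the cell averages of $\psi$ and $a$; its
hypothesis holds by Lemma~\ref{lem:win}(ii). With the resulting matrix $K$, the
win probabilities~\eqref{eq:win} are at least $bx$ and $a-\varepsilon$,
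respectively.

The ordered matrices form a rational polytope. We may therefore perturb $K$ to
a rational ordered matrix, and $q$ to a rational number in $(0,1)$, changing
the probabilities~\eqref{eq:win} and the terms $qf(qu)$ and $\int_q^1f$, for
$f\in\{h_\delta,1-h_\delta\}$, by at most $\varepsilon$. Finally, replace
$h_\delta$ by a nonincreasing rational step function within $\varepsilon$ of
it. Larger win probabilities only decrease the left side of the first
inequality in~\eqref{eq:conditions}. So these changes, together with the
rounding of~\eqref{eq:win}, reduce each slack by $O(\varepsilon)$.

For small $\varepsilon$ we obtain finite rational rules and a potential that
satisfy~\eqref{eq:conditions} with $\Gamma>0.5562$.
Proposition~\ref{prop:dual} gives the competitive ratio, and
Appendix~\ref{sec:time} bounds the running time.
\end{proof}

\appendix

\section{Running Time}\label{sec:time}

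After $j$ arrivals, $\nu_{i,w}$ is constant in $w$ between consecutive weights
revealed at $i$, so each vertex stores at most $j$ functions.
By~\eqref{eq:update}, each is a step function of $u$ with at most $j+1$ pieces.
Let $Q$ be a common denominator of $1/N$ and all table entries. The breakpoints
have denominator $Q^j$, and update $j$ multiplies the common denominator of the
values by at most $Q^{j+1}$. These numbers thus have $O(j^2)$ bits, and the
deficits can be computed exactly in polynomial time. Step~2 is a dynamic
program over the vertices with $O(|L|m^2)$ arithmetic operations.

Every state and bid is a known rational affine function of one fresh uniform
variable. We generate the binary digits of that variable only when a comparison
needs them, and implement the coin flips and the draws from $K$ in the same
way. There are two kinds of comparison: a uniform variable against a rational
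number, and $B_i^{n_{i'}}$ against $B_{i'}^{n_i}$ for independent uniform bids.
Since $m$ is constant, the probability that a comparison is undecided after $t$
digits decays geometrically in $t$. Each arrival needs a constant number of
comparisons, so the expected running time is polynomial.

\end{document}
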